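\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\MCD}{MCD}
\DeclareMathOperator{\SBLD}{SBLD}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbf B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Wonderful varieties and birational twins]{The nef and effective cones of a wonderful variety determine its Mori chambers: birational twins in every rank}
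\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Mori chamber decomposition and the stable base locus decomposition of a wonderful variety are determined by its nef and effective cones. Hence any two Lefschetz divisorially equivalent wonderful varieties are strong birational twins. We deduce that the spaces of complete quadrics, collineations and skew-forms are strong birational twins in every dimension and at every step of their blow-up constructions. This answers a question of Lozano Huerta and Massarenti. We also describe both decompositions explicitly. The space of complete quadrics in $\PP^n$ has $2^{\Theta(n^2)}$ small $\QQ$-factorial modifications, but only $2^{\Theta(n\log n)}$ stable base loci.
\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $K$ of characteristic zero. For a Mori dream space $X$ put $N(X)=\Pic(X)\otimes\QQ$. We write $\B(d)$ for the stable base locus of a class $d$, and $X(d)$ for the $\Proj$ of its section ring. The Mori chamber decomposition of $\Eff(X)$ is $\MCD(X)$, and the decomposition of $\Eff(X)$ according to $\B(d)$ is $\SBLD(X)$.

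Following \cite{LM}, an embedding $\iota:Y\to X$ of Mori dream spaces is a \emph{Lefschetz divisorial equivalence} if $\iota^*:\Pic(X)\to\Pic(Y)$ is an isomorphism that identifies the nef, movable and effective cones. The varieties are \emph{birational twins} if moreover $\iota^*\MCD(X)=\MCD(Y)$. They are \emph{strong birational twins} if in addition $\iota^*\SBLD(X)=\SBLD(Y)$.

Consider the projective spaces of symmetric matrices of size $n+1$, of all square matrices of size $n+1$, and of skew-symmetric matrices of size $2n+2$. Each is a linear subspace of the next, the second inclusion being $M\mapsto\left(\begin{smallmatrix}0&M\\-M^t&0\end{smallmatrix}\right)$. Blow up in turn the strict transforms of the loci of rank at most $1,2,\dots,i$ (at most $2,4,\dots,2i$ in the skew case). Call the results $\cQ(n)_i$, $\cX(n)_i$ and $\cS(n)_i$. For $i=n-1$ these are the spaces $\cQ(n)$, $\cX(n)$, $\cS(n)$ of complete quadrics, collineations and skew-forms. The $n$-th blow-up is an isomorphism.

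\subsection*{Previous results}
Lozano Huerta \cite{LH} computed the chambers of $\cQ(3)$. Massarenti \cite{Ma1,Ma2} computed the cones of divisors and the Cox ring generators of the spaces of complete forms, and their chamber decompositions in several cases of Picard rank at most four. In \cite{Ma1} he also obtained partial comparisons between $\cQ(n)$ and $\cX(n)$, and asked for general hypotheses under which an embedding preserves both decompositions.

Lozano Huerta and Massarenti \cite[Theorems A and B]{LM} proved that:
\begin{itemize}
\item $\cQ(n)_i\subset\cX(n)_i$ is always a Lefschetz divisorial equivalence;
\item the intermediate spaces of Picard rank three, which they denote $\cQ(n)_3$ and $\cX(n)_3$, are birational twins;
\item $\cQ(3)$ and $\cX(3)$ are strong birational twins.
\end{itemize}
They asked whether $\cQ(n)_i$ and $\cX(n)_i$ are birational twins in general \cite[Question 1.3]{LM}.

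For general spherical varieties, the Cox ring was described by Brion \cite{Br}. Gagliardi \cite{Ga} related its combinatorics to Luna--Vust theory by Gale duality. The recent preprint \cite{Gale} uses Gale duality to decompose the movable cone into nef cones. These descriptions take the spherical data of the group action as input.

\subsection*{New results}
Our first theorem answers the question of \cite{LM}, with a stronger conclusion.

\begin{mainthm}\label{A}
For all $n\ge1$ and $0\le i\le n$, the linear inclusions lift to embeddings
\[
\cQ(n)_i\subset\cX(n)_i\subset\cS(n)_i,
\]
and any two of these varieties are strong birational twins. Restriction of global sections is surjective for every line bundle. Taking strict transforms gives bijections between their small $\QQ$-factorial modifications.
\end{mainthm}

It follows from a theorem about all wonderful varieties, which answers Massarenti's question for this class.

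\begin{mainthm}\label{Bthm}
Let $X$ be a wonderful $G$-variety and $Y$ a wonderful $G'$-variety, where $G$ and $G'$ are arbitrary simply connected semisimple groups.
\begin{enumerate}
\item Every linear isomorphism $N(X)\to N(Y)$ that identifies the nef cones and the effective cones also identifies the movable cones, the Mori chamber decompositions and the stable base locus decompositions. In particular, Lefschetz divisorially equivalent wonderful varieties are strong birational twins.
\item Let $\iota:Y\to X$ be a Lefschetz divisorial equivalence whose image meets the open orbit. Then $\Cox(X)\to\Cox(Y)$ is finite, and $\B(\iota^*d)=Y\cap\B(d)$ for all $d$. For big $d$, the model $Y(\iota^*d)$ is the normalization of the strict transform of $Y$ in $X(d)$.
\item Suppose in addition that $\iota$ is equivariant for a homomorphism $G'\to G$, and that each boundary divisor of $Y$ is the pull-back of a boundary divisor of $X$. Then $\Cox(X)\to\Cox(Y)$ is surjective, and $Y(\iota^*d)\to X(d)$ is a closed embedding for every effective $d$.
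\end{enumerate}
\end{mainthm}

Part (1) needs no relation between the two group actions. It fails for smooth toric varieties (Remark \ref{toric}), so it does not extend to all spherical varieties. Theorem \ref{Bthm} also gives an analogue of the pair $\cQ(n)\subset\cX(n)$ for every semisimple group (Theorem \ref{split}).

Finally we compute the decompositions and estimate their size. Let $[n]=\{1,\dots,n\}$.

\begin{mainthm}\label{C}
Let $Z$ be $\cQ(n)$, $\cX(n)$ or $\cS(n)$, with colors $D_1,\dots,D_n$ and boundary divisors $E_1,\dots,E_n$.
\begin{enumerate}
\item $\MCD(Z)$ is the Gelfand--Kapranov--Zelevinsky fan of these $2n$ classes. That is, the smallest cone of $\MCD(Z)$ containing $d$ is the intersection of all cones that contain $d$ and are generated by some of the $D_k$ and $E_j$.
\item View $d=\sum d(j)E_j$ as a function on $\{0,\dots,n+1\}$ with $d(0)=d(n+1)=0$. For $T\subset[n]$, let $d^T$ be the piecewise linear interpolation of $d$ at $T\cup\{0,n+1\}$. Then $\bigcap_{t\in T}E_t\not\subset\B(d)$ if and only if $d^T$ is concave and $d^T\le d$.
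\item Let $n\ge6$ and $h=\lfloor n/3\rfloor$. Let $a_n$, $b_n$, $c_n$ be the numbers of small $\QQ$-factorial modifications $Z\dashrightarrow Z'$, of maximal Mori chambers, and of stable base loci of effective classes. Then
\[
\frac{2^{h(h-1)/2}}{(h-1)!}\le a_n\le b_n\le(2\cdot4^n+1)^n,
\qquad
(h+1)^h\le c_n\le\Big(2\tbinom{n+2}{3}+1\Big)^n .
\]
Thus $a_n$ and $b_n$ are $2^{\Theta(n^2)}$, while $c_n=2^{\Theta(n\log n)}$.
\end{enumerate}
\end{mainthm}

\section{Preliminaries}

All cones are rational, and $\langle\,\cdot\,\rangle$ denotes the convex cone generated by a set of vectors or rays.

\subsection{Orbit cones}
Let $X$ be a smooth Mori dream space with free Picard group, and let $R=\Cox(X)=\bigoplus_dR_d$, where $R_d=H^0(X,d)$. The torus $\mathbb T=\operatorname{Hom}(\Pic X,K^*)$ acts on $\Spec R$. The \emph{orbit cone} of a closed point $x\in\Spec R$ is
\[
\omega(x)=\{d\in N(X): f(x)\ne0\text{ for some }m>0\text{ and some }f\in R_{md}\}.
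\]
The orbit cones form a finite set $\Omega(X)$. The fan $\MCD(X)$ is the GIT fan of the $\mathbb T$-action, so its cones are
\begin{equation}\label{git}
\kappa(d)=\bigcap_{\omega\in\Omega(X),\ d\in\omega}\omega,\qquad d\in\Eff(X).
\end{equation}
The small $\QQ$-factorial modifications of $X$, taken up to isomorphism compatible with the maps from $X$, correspond bijectively to the maximal cones contained in $\Mov(X)$. The modification attached to such a cone is $X(d)$ for $d$ in its interior. See \cite[1.11, 2.3, 2.9]{HK} and \cite[\S3.1.2, \S3.3.4]{ADHL}.

\subsection{Wonderful varieties}
Let $G$ be semisimple and simply connected, with Borel subgroup $B$. A smooth projective $G$-variety $X$ is \emph{wonderful} if it has an open orbit whose complement is a union of smooth prime divisors $E_1,\dots,E_r$ with normal crossings, and the sets
\[
O_T=\bigcap_{t\in T}E_t\setminus\bigcup_{j\notin T}E_j,\qquad T\subset[r],
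\]
are nonempty and are exactly the orbits. The $E_j$ are the \emph{boundary divisors}. The group $B$ has a dense orbit \cite{Lu96}. The $B$-stable prime divisors other than the $E_j$ are the \emph{colors}. We use the same letter for a divisor and its class. We need the following facts from \cite[\S\S2.1--2.3]{Br}.

\begin{itemize}
\item[(W1)] The complement $X_0$ of the union of the colors, called the big cell, meets every $G$-orbit.
\item[(W2)] The colors form a basis of $\Pic(X)$ and generate $\Nef(X)$. Every nef line bundle is globally generated. Every line bundle has a unique $G$-linearization.
\item[(W3)] The classes $E_j$ are linearly independent. Together with the colors they generate $\Eff(X)$.
\item[(W4)] If $E_j$ is not nef, then it spans an extremal ray of $\Eff(X)$, and $h^0(mE_j)=1$ for all $m\ge0$ \cite[Lemma 2.3.2]{Br}.
\end{itemize}

Let $s_j$ and $f_D$ be the canonical sections of $E_j$ and of a color $D$. The $s_j$ are $G$-invariant. For $a\in\mathbb N^r$ put $s^a=\prod s_j^{a_j}$ and $aE=\sum a_jE_j$. For $\mu=\sum\mu_DD\in\Pic(X)$ put $f^\mu=\prod f_D^{\mu_D}$. If $\mu$ is nef, let $V_\mu\subset R_\mu$ be the simple $G$-module generated by the $B$-eigenvector $f^\mu$.

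A $B$-eigenvector in $R_d$ has a $B$-stable divisor, so it is proportional to some $s^af^\mu$. Two eigenvectors in $R_d$ of the same weight are proportional, because $B$ has a dense orbit. This gives the well-known decomposition into pairwise non-isomorphic simple modules
\begin{equation}\label{dec}
R_d=\bigoplus_{\substack{a\in\mathbb N^r,\ \mu\text{ nef}\\ aE+\mu=d}}s^aV_\mu .
\end{equation}
In particular $R$ is generated by the $s_j$ and the $V_D$, so $X$ is a Mori dream space.

\section{Proof of Theorem \ref{Bthm}}

Let $X$ be wonderful. Let $\Nef(X)^\vee$ be the cone of linear forms on $N(X)$ that are nonnegative on $\Nef(X)$. Call a pair $(c,J)$ \emph{admissible} if $c\in\Nef(X)^\vee$, $J\subset[r]$, and $c(E_j)\le0$ for all $j\in J$. Put
\[
\omega(c,J)=(\Nef(X)\cap\ker c)+\langle E_j:j\in J\rangle .
\]

The next proposition is a Cox ring form of the Luna--Vust description of orbits; compare \cite{Ga}. For group compactifications it corresponds to Vinberg's essential faces \cite{Vi}. We give a direct proof.

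\begin{prop}\label{orb}
$\Omega(X)=\{\omega(c,J):(c,J)\text{ is admissible}\}$.
\end{prop}

\begin{proof}
Let $x\in\Spec R$, and let $\mathfrak p$ be the ideal of the closure of $(G\times\mathbb T)x$. It is a homogeneous $G$-stable prime. Some element of $R_d$ is nonzero at $x$ if and only if $R_d\not\subset\mathfrak p$. By \eqref{dec}, this holds if and only if some monomial $s^af^\mu$ of degree $d$ lies outside $\mathfrak p$. Since $\mathfrak p$ is prime,
\begin{equation}\label{omx}
\omega(x)=\langle D:f_D\notin\mathfrak p\rangle+\langle E_j:j\in J\rangle,
\qquad\text{where } J=\{j:s_j\notin\mathfrak p\}.
\end{equation}

Choose a $G$-invariant valuation $v$ of the fraction field of $R$ that is nonnegative on $R$ and has center $\mathfrak p$. If $\mathfrak p=0$, take the trivial valuation. Otherwise take the normalized blow-up of $\mathfrak p$, and let $v$ be the order of vanishing along a component of the exceptional divisor that dominates $V(\mathfrak p)$. This component is $G$-stable because $G$ is connected.

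Define $c\in\Nef(X)^\vee$ by $c(D)=v(f_D)$ for each color $D$. Then \eqref{omx} reads $\omega(x)=\omega(c,J)$. The restriction of $v$ to $K(X)$ has a center on the projective variety $X$. This center is $G$-stable, so it meets $X_0$ by (W1). The degree zero fraction $s_j/f^{E_j}$ is a regular function on $X_0$. Therefore
\[
v(s_j)-c(E_j)=v(s_j/f^{E_j})\ge0 .
\]
For $j\in J$ we have $v(s_j)=0$, so $c(E_j)\le0$. Thus $(c,J)$ is admissible.

Conversely, let $(c,J)$ be admissible. Call a summand $s^aV_\mu$ of $R$ \emph{good} if $a$ is supported in $J$ and $c(\mu)=0$. Let $\mathfrak a$ be the sum of all the other summands. We claim that $\mathfrak a$ is an ideal.

By \eqref{dec} applied to $R_{\mu+\nu}$, the product $s^aV_\mu\cdot s^bV_\nu$ lies in a sum of summands $s^{a+b+e}V_{\mu+\nu-eE}$ with $e\in\mathbb N^r$. Suppose one of them is good. Then $a$ and $e$ are supported in $J$, and
\[
0=c(\mu)+c(\nu)+\big(-c(eE)\big).
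\]
All three terms are nonnegative, so $c(\mu)=0$ and $s^aV_\mu$ is good. This proves the claim.

Every power of $u=\prod_{j\in J}s_j\cdot\prod_{c(D)=0}f_D$ is a nonzero element of a good summand, so it is not in $\mathfrak a$. By the Nullstellensatz there is $x\in V(\mathfrak a)$ with $u(x)\ne0$. Since $u(x)\neq0$, we have $\omega(x)\supset\omega(c,J)$. Since $R_d\subset\mathfrak a$ whenever $d\notin\omega(c,J)$, equality holds.
\end{proof}

\begin{lem}\label{base}
For $T\subset[r]$ put $C_T=\Nef(X)+\langle E_j:j\notin T\rangle$. Then $\B(d)$ is the union of the orbits $O_T$ with $d\notin C_T$.
\end{lem}

\begin{proof}
The locus $\B(d)$ is $G$-stable. By (W1), the module $s^aV_\mu$ vanishes identically on $O_T$ if and only if $a_t>0$ for some $t\in T$. Now apply \eqref{dec} to the integral multiples of $d$.
\end{proof}

We can now remove the group action from these descriptions.

\begin{thm}\label{two}
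Let $\cR$ be the set of extremal rays of $\Eff(X)$ that are not contained in $\Nef(X)$. For $S\subset\cR$ put $P_S=\Nef(X)+\langle S\rangle$.
\begin{enumerate}
\item The orbit cones of $X$ are the cones $(\Nef(X)\cap\ker c)+\langle S\rangle$, where $c\in\Nef(X)^\vee$, $S\subset\cR$, and $c\le0$ on every ray in $S$.
\item $\B(d)=\B(d')$ if and only if $d$ and $d'$ lie in the same cones $P_S$.
\item $\Mov(X)=\Eff(X)\cap\bigcap_{\rho\in\cR}P_{\cR\setminus\{\rho\}}$.
\end{enumerate}
\end{thm}

\begin{proof}
By (W2)--(W4), the map $E_j\mapsto\langle E_j\rangle$ is a bijection from the non-nef boundary divisors to $\cR$.

Let $(c,J)$ be admissible, and suppose $E_j$ is nef for some $j\in J$. Then $0\le c(E_j)\le0$, so $E_j\in\Nef(X)\cap\ker c$. Removing $j$ from $J$ therefore does not change $\omega(c,J)$. So (1) follows from Proposition \ref{orb}.

Nef boundary divisors are also redundant as generators of $C_T$. Hence the cones $C_T$ are exactly the cones $P_S$, and Lemma \ref{base} gives (2). By the same lemma, an effective class is movable if and only if it lies in every $C_{\{j\}}$. This cone is $\Eff(X)$ if $E_j$ is nef, and is $P_{\cR\setminus\{\langle E_j\rangle\}}$ otherwise. This gives (3).
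\end{proof}

\begin{proof}[Proof of Theorem \ref{Bthm}]
(1) Theorem \ref{two} and \eqref{git} express $\Mov$, $\MCD$ and $\SBLD$ in terms of the pair of cones $\Nef\subset\Eff$ alone.

(2) Identify the Picard groups by $\iota^*$. Restriction of sections gives a graded homomorphism $R\to R'=\Cox(Y)$. By \eqref{dec}, $R'$ is generated by finitely many elements of nonzero nef degree and by the canonical sections $s'_k$ of the non-nef boundary divisors $E'_k$ of $Y$. We show that all these generators are integral over $R$.

A nef class $d\in\Pic(X)$ is globally generated on $X$. It defines a morphism $\varphi:Y\to\PP(R_d^\vee)$ with $\varphi^*\mathcal O(1)=\mathcal O_Y(d)$. Since $\varphi_*\mathcal O_Y$ is coherent, $\bigoplus_{m\ge0}R'_{md}$ is a finite module over $\Sym R_d$. So the elements of $R'_d$ are integral.

The ray $\langle E'_k\rangle$ is extremal and not nef, so it is spanned by a boundary divisor $E_j$ of $X$. The section $s_j|_Y$ is nonzero because $Y$ meets the open orbit. By (W4) on $Y$, a positive power of $s_j|_Y$ is a nonzero scalar multiple of a positive power of $s'_k$. So $s'_k$ is integral, and $R'$ is finite over $R$.

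Let $d$ be an integral class. Taking homogeneous parts of integral equations shows that $\bigoplus_{m\ge0} R'_{md}$ is integral over $\bigoplus_{m\ge0}R_{md}$. If all elements of the spaces $R_{md}$, $m>0$, vanish at $y\in Y$, these equations force all elements of the spaces $R'_{md}$ to vanish at $y$. Thus $Y\cap\B(d)\subset\B(\iota^*d)$. The reverse inclusion is obvious.

For effective $d$ we also obtain a finite morphism $Y(\iota^*d)\to X(d)$, compatible with the rational maps from $Y$ and $X$. If $d$ is big, then $X\dashrightarrow X(d)$ is birational and $G$-equivariant, so it is an open immersion on the open orbit. Hence $Y(\iota^*d)$ maps finitely and birationally onto the strict transform of $Y$. It is normal, so it is the normalization.

(3) By uniqueness of linearizations, $R\to R'$ is $G'$-equivariant. By hypothesis its image contains the canonical section of every boundary divisor of $Y$.

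Let $D'$ be a color of $Y$. Its class is globally generated on $X$, so the image of $R_{D'}\to R'_{D'}$ is a $G'$-submodule without base points. This submodule is a sum of summands in the decomposition \eqref{dec} for $Y$. Every summand other than $V_{D'}$ vanishes on the closed orbit of $Y$. Therefore the image contains $V_{D'}$. So $R\to R'$ is surjective, and the induced maps on $\Proj$ are closed embeddings.
\end{proof}

\begin{rem}\label{toric}
Let $X$ be the toric $\PP^4$-bundle over $\PP^1$ whose two base coordinates have degree $(1,0)$ and whose fibre coordinates have degrees
\[
(0,1),\ (0,1),\ (-1,1),\ (-2,1),\ (-2,1).
\]
Let $Y$ be the $\PP^3$-subbundle on which the coordinate of degree $(-1,1)$ vanishes. Both varieties have $\Nef=\langle(1,0),(0,1)\rangle$ and $\Mov=\Eff=\langle(1,0),(-2,1)\rangle$. But $X$ has three Mori chambers and $Y$ has two.
\end{rem}

\section{Complete forms and other twins}

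Let $Z$ be $\cQ(n)$, $\cX(n)$ or $\cS(n)$. We recall the standard description of these spaces \cite{Va82,Va84,Th,Ma1,Ma2}. The variety $Z$ is wonderful, under $SL_{n+1}$, $SL_{n+1}\times SL_{n+1}$ or $SL_{2n+2}$ respectively. Its open orbit consists of the invertible matrices. Its boundary divisors are the exceptional divisors $E_1,\dots,E_{n-1}$ and the strict transform $E_n$ of the hypersurface of singular matrices.

The variety $Z$ is also the closure of the image of the open orbit in a product of $n$ projective spaces. The $k$-th map is given by the $k\times k$ minors, or by the $2k\times2k$ sub-Pfaffians in the skew case. The hyperplane classes of the factors pull back to the classes of the colors $D_1,\dots,D_n$. With $D_0=D_{n+1}=0$, one has $D_k=kD_1-\sum_{j<k}(k-j)E_j$ for $k\le n+1$. Equivalently,
\begin{equation}\label{cartan}
E_j=2D_j-D_{j-1}-D_{j+1}\qquad(1\le j\le n).
\end{equation}

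\begin{proof}[Proof of Theorem \ref{A}]
\emph{The complete spaces.} Under each linear inclusion, the $k$-th linear system restricts onto the $k$-th linear system. We therefore get closed embeddings $\cQ(n)\subset\cX(n)\subset\cS(n)$. They are equivariant for $g\mapsto(g,g)$ and $(g,g')\mapsto\operatorname{diag}(g,g')$, where $(g,g')$ acts on matrices by $M\mapsto gM(g')^t$. They send open orbits into open orbits.

Let $\iota:Y\to X$ be one of these embeddings or their composite, and use primes for divisors on $Y$. Then $\iota^*D_k=D'_k$ in $\Pic(Y)$, and so $\iota^*E_j=E'_j$ in $\Pic(Y)$ by \eqref{cartan}. The divisor $\iota^*E_j$ is supported on the boundary of $Y$, so by (W3) it equals $E'_j$ as a divisor. By (W2) and (W3), $\iota^*$ is an isomorphism that preserves $\Nef$ and $\Eff$. All three parts of Theorem \ref{Bthm} now apply.

\emph{The intermediate spaces.} We may assume $i\le n-1$. Let $\pi:Z\to Z_i$ be the blow-down. By \eqref{cartan}, $\pi^*$ identifies $\Pic(Z_i)$ with
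\[
\mathbb ZD_1+\mathbb ZE_1+\dots+\mathbb ZE_i=\mathbb ZD_1+\dots+\mathbb ZD_{i+1}.
\]
Let $N_i$ be the rational span of this group. Pull-back by $\pi$ preserves spaces of sections, and preserves and reflects nefness. Hence
\[
\Nef(Z_i)=N_i\cap\Nef(Z),\qquad\Eff(Z_i)=N_i\cap\Eff(Z),\qquad\B(\pi^*d)=\pi^{-1}\B(d).
\]
In particular, two classes have the same stable base locus on $Z_i$ if and only if they do on $Z$. The exceptional divisors of $\pi$ are $E_{i+1},\dots,E_{n-1}$. The other boundary divisors map onto the invariant prime divisors of $Z_i$. So Lemma \ref{base} gives
\[
\Mov(Z_i)=N_i\cap C_{\{1\}}\cap\dots\cap C_{\{i\}}\cap C_{\{n\}}.
\]

The ring $\Cox(Z_i)=\bigoplus_{d\in\Pic(Z_i)}H^0(Z,d)$ is the ring of invariants of a subtorus of $\mathbb T$ in $\Cox(Z)$. So it is finitely generated, and $\Spec\Cox(Z)\to\Spec\Cox(Z_i)$ is surjective. By definition, the orbit cone of the image of $x$ is $N_i\cap\omega(x)$. Hence
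\[
\Omega(Z_i)=\{N_i\cap\omega:\omega\in\Omega(Z)\}.
\]
By Theorem \ref{two}, all these data agree for the three choices of $Z$.

The class $d=D_1+\dots+D_{i+1}$ is interior to $\Nef(Z_i)=\langle D_1,\dots,D_{i+1}\rangle$, so $Z_i=Z(d)$. Theorem \ref{Bthm}(3) thus gives a closed embedding $Y_i\to X_i$ compatible with $\iota$ and the blow-downs. By the formulas above, $Y_i$ and $X_i$ are strong birational twins. Surjectivity on sections is inherited from $Y\subset X$.

Finally, the small $\QQ$-factorial modifications of $X_i$ and of $Y_i$ are indexed by the same chambers. For $d$ interior to such a chamber they are $X(d)$ and $Y(\iota^*d)$. By Theorem \ref{Bthm}(2) and (3), the latter is the strict transform of $Y_i$ in the former.
\end{proof}

The pair $\cQ(n)\subset\cX(n)$ is the case $G=PGL_{n+1}$ of the following result.

\begin{thm}\label{split}
Let $G$ be an adjoint semisimple group, and let $\theta$ be an involution of $G$ that acts by inversion on a maximal torus. Let $X$ and $Y$ be the wonderful compactifications of $G$ and of $G/G^\theta$. Then $gG^\theta\mapsto g\theta(g)^{-1}$ extends to a closed embedding $\iota:Y\to X$ to which all of Theorem \ref{Bthm} applies. In particular, $X$ and $Y$ are strong birational twins.
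\end{thm}

\begin{proof}
Let $A$ be the maximal torus, $\alpha_1,\dots,\alpha_n$ a system of simple roots, and $U^\pm$ the corresponding opposite maximal unipotent subgroups. The involution $\theta$ exchanges $U^+$ and $U^-$.

By the local structure theorem of De Concini and Procesi \cite{DP}, the big cells are $X_0\cong U^-\times\mathbb A^n\times U^+$ and $Y_0\cong U^-\times\mathbb A^n$. The point $utu'\in G$ has coordinates $(u,(\alpha_j(t)^{-1})_j,u')$. The point $utG^\theta$ has coordinates $(u,(\alpha_j(t)^{-2})_j)$. Here $u\in U^-$, $t\in A$ and $u'\in U^+$. In both cases the boundary divisors are cut out by the coordinates of $\mathbb A^n$.

Our map sends $utG^\theta$ to $ut^2\theta(u)^{-1}$. So it extends to the closed embedding
\[
Y_0\to X_0,\qquad(u,z)\mapsto(u,z,\theta(u)^{-1}).
\]
It is equivariant for $g\mapsto(g,\theta(g))$, and $GY_0=Y$, so it extends to a morphism $\iota:Y\to X$. The dense open subset $Y_0$ of $\iota^{-1}(X_0)$ is proper over $X_0$, hence equals $\iota^{-1}(X_0)$. Translating by $G$, we see that $\iota$ is a closed embedding and that $\iota^*E_j=E'_j$ as divisors.

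Each of $X$ and $Y$ has $n$ colors, and on both varieties
\begin{equation}\label{cartan2}
E_j=\sum_k\alpha_k^\vee(\alpha_j)\,D_k .
\end{equation}
For $X$ see \cite[Example 2.2.4]{Br}. For $Y$ the spherical roots are the $2\alpha_j$, so there is one color for each simple root $\alpha_k$, and it pairs with the spherical roots as $\frac12\alpha_k^\vee$; see \cite{Lu01}. The Cartan matrix is invertible, so $\iota^*D_k=D'_k$ in $\Pic(Y)$. Thus $\iota^*$ is an isomorphism that preserves $\Nef$ and $\Eff$. Theorem \ref{Bthm} applies after passing to simply connected covers.
\end{proof}

\section{Proof of Theorem \ref{C}}

\subsection{The Mori chambers}
Part (1) follows from \eqref{git}, \eqref{cartan} and the next proposition. By \eqref{cartan2}, the proposition also computes the Mori chambers of the varieties in Theorem \ref{split}.

\begin{prop}\label{gkz}
Let $X$ be a wonderful variety with colors $D_1,\dots,D_n$ and boundary divisors $E_j=\sum_k\Gamma_{jk}D_k$, $j\in[n]$, where $\Gamma$ is a Cartan matrix of finite type. Then $\Omega(X)$ consists of all the cones
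\[
\sigma_{I,J}=\langle D_k:k\in I\rangle+\langle E_j:j\in J\rangle,\qquad I,J\subset[n].
\]
\end{prop}

\begin{proof}
Every orbit cone has this form by Proposition \ref{orb}. Conversely, fix $I$ and $J$. For a connected component $A$ of the Dynkin diagram on $[n]\setminus I$, let $\Gamma_A$ be the corresponding submatrix. It is an indecomposable Cartan matrix of finite type, so $\Gamma_A^{-1}$ has positive entries.

Suppose $A\subset J$. For every $j\in A$,
\[
\sum_{k\in A}\Gamma_{jk}D_k=E_j+\sum_{k\in I}(-\Gamma_{jk})D_k\in\sigma_{I,J}.
\]
Applying $\Gamma_A^{-1}$ gives $D_k\in\sigma_{I,J}$ for all $k\in A$. So we may add $A$ to $I$ without changing the cone.

We may therefore assume that each component $A$ contains an index $t_A\notin J$. Define $c$ by setting $c(D_k)=0$ for $k\in I$, and $c(D_k)=(\Gamma_A^{-1})_{k,t_A}>0$ for $k\in A$. Then $c(E_j)=0$ for $j\in A\setminus\{t_A\}$, and $c(E_j)\le0$ for $j\in I$. Hence $(c,J)$ is admissible, and $\omega(c,J)=\sigma_{I,J}$.
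\end{proof}

\subsection{The stable base loci}
We prove part (2). By \eqref{cartan}, the coefficient of $D_k$ in $d$ is $2d(k)-d(k-1)-d(k+1)$. So the nef classes are the concave functions.

By Lemma \ref{base}, $\bigcap_{t\in T}E_t\not\subset\B(d)$ if and only if there is a concave function $\mu\le d$ that agrees with $d$ on $T\cup\{0,n+1\}$. If such a $\mu$ exists, then $d^T=\mu^T$ is concave and $d^T\le\mu\le d$. Conversely, if $d^T$ is concave and $d^T\le d$, take $\mu=d^T$. This proves (2).

We record one consequence. The class $d=D_1+D_n=\sum_jE_j$ equals $1$ on $[n]$. For each $j$, the function $d^{\{j\}}$ has a strict concave bend at $j$ and is strictly smaller than $d$ on $[n]\setminus\{j\}$. These conditions are open, so
\begin{equation}\label{int}
D_1+D_n\text{ lies in the interior of }\Mov(Z).
\end{equation}

\subsection{The upper bounds}
A family of $M$ linear forms on $\QQ^n$ realizes at most $\sum_{k\le n}2^k\binom Mk\le(2M+1)^n$ sign vectors. This is the usual bound on the number of faces of a hyperplane arrangement.

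At most $4^n$ hyperplanes are spanned by subsets of the $2n$ classes $D_k,E_j$. By part (1), each open region of their arrangement lies in a single maximal Mori chamber. Hence $a_n\le b_n\le(2\cdot4^n+1)^n$.

By part (2), $\B(d)$ is determined by the orientations of all triples among the points $(j,d(j))$, $0\le j\le n+1$. These orientations are the signs of $\binom{n+2}3$ linear forms in $d$. This gives the upper bound for $c_n$.

\subsection{The lower bound for stable base loci}
For $j\in[h]$ put $p_j=h+2j-1$, so that $p_j+1\le n$. Choose any $y_1,\dots,y_h\in\{\frac12,\frac32,\dots,h+\frac12\}$. Define $e:[n]\to\QQ$ by
\[
e(p_j+1)=-p_j(p_j+1)-y_j\quad(j\in[h]),\qquad e(x)=-x^2\text{ at all other points}.
\]
Since $y_j<p_j+1$, we have $e(x)\ge-x^2$ everywhere. Let $d$ equal $L+e$ on $[n]$, where $L$ is a large constant.

Take $a,j\in[h]$ and $T=\{a,p_j+1\}$. For large $L$, the three slopes of $d^T$ strictly decrease, and $d^T<d$ at the points of $[n]$ outside $[a,p_j+1]$. It remains to compare $e$ with its chord over $[a,p_j+1]$.

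Let $\ell$ be the line through $(a,-a^2)$ and $(p_j,-p_j^2)$. It satisfies $\ell(x)\le-x^2\le e(x)$ on $[a,p_j]$, it agrees with $e$ at $a$ and $p_j$, and
\[
\ell(p_j+1)=-p_j(p_j+1)-a .
\]
If $y_j>a$, the chord is strictly below $\ell$, and hence below $e$, on $(a,p_j]$. If $y_j<a$, the chord is strictly above $e$ at $p_j$. By part (2),
\[
E_a\cap E_{p_j+1}\subset\B(d)\iff y_j<a .
\]
So $\B(d)$ determines $(y_1,\dots,y_h)$, and $c_n\ge(h+1)^h$. All the inequalities used are strict. The bound therefore also holds if one counts only the loci that occur on open sets of classes.

\subsection{The lower bound for small modifications}
Put $m=h-1$. Call a sequence of integers $(\nu_0,\dots,\nu_m)$ \emph{allowed} if $\nu_0=1$ and $1\le\nu_j\le2\nu_{j-1}$ for $1\le j\le m$. We attach distinct maximal chambers of $\Mov(Z)$ to distinct allowed sequences, and then count the sequences.

\emph{Step 1: a family of orbit cones.} Put $t_j=3j+2$ for $0\le j\le m$, so that $t_0=2$ and $t_m\le n-1$. Let $\cW$ consist of
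\begin{itemize}
\item the classes $E_{t_j+1}$ and $E_{t_j+2}$ for $0\le j<m$, and
\item the classes $D_k$ with $1\le k<t_0$ or $t_m<k\le n$.
\end{itemize}
In particular $D_1,D_n\in\cW$. By \eqref{cartan},
\[
3D_{t+1}=2D_t+D_{t+3}+2E_{t+1}+E_{t+2},\qquad
3D_{t+2}=D_t+2D_{t+3}+E_{t+1}+2E_{t+2}.
\]
So the $n$ classes in $\cW\cup\{D_{t_0},\dots,D_{t_m}\}$ span $N(Z)$ and form a basis. Let $e_j$ be the image of $D_{t_j}$ in $N(Z)/\operatorname{span}\cW$. The images of $D_{t_{j-1}+1}$ and $D_{t_{j-1}+2}$ are positive multiples of $e_{j-1}+\frac12e_j$ and $e_{j-1}+2e_j$. Denote these two colors by $F_{j,1/2}$ and $F_{j,2}$.

For a word $w=q_1\cdots q_l$ of length $0\le l\le m$ in the alphabet $\{\frac12,2\}$, put
\[
\mathcal B_w=\cW\cup\{F_{1,q_1},\dots,F_{l,q_l},D_{t_l},\dots,D_{t_m}\},\qquad\sigma_w=\langle\mathcal B_w\rangle .
\]
Up to positive scalars, the classes of $\mathcal B_w\setminus\cW$ map to the basis
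\begin{equation}\label{basis}
e_0+q_1e_1,\ \dots,\ e_{l-1}+q_le_l,\ e_l,\ \dots,\ e_m
\end{equation}
of the quotient. So $\mathcal B_w$ is a basis of $N(Z)$. By Proposition \ref{gkz}, $\sigma_w$ is an orbit cone.

Given $g=(g_0,\dots,g_m)\in\QQ_{>0}^{m+1}$, define a number $x(w)$ for each word by
\[
x(\varnothing)=g_0,\qquad x(wq)=g_{|w|+1}-q\,x(w).
\]
The coordinates of $\sum g_je_j$ in the basis \eqref{basis} are
\[
x(\varnothing),\ x(q_1),\ x(q_1q_2),\ \dots,\ x(w),\ g_{l+1},\ \dots,\ g_m .
\]
Call $w$ \emph{positive} if $x(w')>0$ for every prefix $w'$ of $w$, including $w$ itself.

\emph{Step 2: realizing an allowed sequence.} Let $(\nu_j)$ be allowed. We claim that there is $g$ such that no $x(w)$ vanishes and exactly $\nu_j$ words of length $j$ are positive, for each $j$.

Start with $g_0=1$. Suppose $g_0,\dots,g_{j-1}$ have the required properties for words of length less than $j$. These properties are open conditions. For $w=q_1\cdots q_{j-1}$ and a letter $q$, the linear form
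\[
q\,x(w)=q\,g_{j-1}-q\,q_{j-1}\,g_{j-2}+q\,q_{j-1}q_{j-2}\,g_{j-3}-\cdots
\]
determines $q$ and $w$. After a small perturbation of $g_0,\dots,g_{j-1}$, the values of these forms are therefore pairwise distinct.

The positive words $w$ of length $j-1$ give $2\nu_{j-1}$ distinct positive values $q\,x(w)$. For such $w$, the word $wq$ is positive exactly when $g_j>q\,x(w)$. Choose $g_j$ larger than exactly $\nu_j$ of these values, and different from $q\,x(w)$ for all $q$ and all $w$ of length $j-1$. This proves the claim.

\emph{Step 3: lifting to the movable cone.} With $g$ as in Step 2, put
\[
d=\sum_{j=0}^mg_jD_{t_j}+M\sum_{v\in\cW}v+L(D_1+D_n).
\]
Choose $M$ so large that, for all $L\ge0$, the $\cW$-coordinates of $d$ in every basis $\mathcal B_w$ are positive. Then $d$ lies in the interior of $\sigma_w$ if $w$ is positive, and $d\notin\sigma_w$ otherwise.

By \eqref{int}, for large $L$ the class $d$ lies in the interior of $\Mov(Z)$. A small perturbation preserves all these conditions and puts $d$ in the interior of a maximal chamber $\kappa\subset\Mov(Z)$. By \eqref{git}, $\kappa\subset\sigma_w$ if and only if $d\in\sigma_w$. Hence
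\[
\nu_j=\#\{w:|w|=j,\ \kappa\subset\sigma_w\}.
\]
So distinct allowed sequences give distinct chambers.

\emph{Step 4: counting.} Consider the region
\[
\{z\in\mathbb R^m:\ 0<z_1\le2,\ \ 0<z_j\le2z_{j-1}\text{ for }2\le j\le m\}.
\]
Dividing $z_j$ by $2^j$ shows that its volume is $2^{m(m+1)/2}/m!$. The map $z\mapsto(1,\lceil z_1\rceil,\dots,\lceil z_m\rceil)$ sends it to allowed sequences, and each fibre lies in a unit cube. Therefore
\[
a_n\ge\frac{2^{m(m+1)/2}}{m!}=\frac{2^{h(h-1)/2}}{(h-1)!}.
\]
This completes the proof of Theorem \ref{C}.\qed

\end{document}
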